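\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Po}{{\mathtt P}_\omega}
\newcommand{\Eo}{{\mathtt E}_\omega}
\newcommand{\e}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{{\mathcal R}_\omega}
\newcommand{\DD}{{\mathcal D}_H}
\newcommand{\CC}{{\mathfrak C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ds}{{\mathsf D}_{\text{self}}}
\newcommand{\Dt}{{\mathsf D}_{\text{trans}}}
\newcommand{\hs}{{\hat\sigma}}
\newcommand{\area}{\langle|\omega_0|\rangle}
\let\phi=\varphi

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\title{Knudsen gas in a finite random tube:\\ a short proof of Fick's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

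\begin{document}
\maketitle

\begin{abstract}
Independent particles are injected at one end of a long piece of a
stationary ergodic tube, reflected at the wall by the cosine law, and
absorbed at both ends. Assuming the quenched invariance principle,
Comets, Popov, Sch\"utz and Vachkovskaia proved that the steady state
has a linear profile and obeys Fick's law, with transport diffusion
coefficient equal to the self-diffusion coefficient. We give a short
proof of their theorem. The main observation is that the current
remains an effective conductance when each crossing is discounted
exponentially in its duration. Fast crossings, which are the main
difficulty, are then controlled by one Cauchy--Schwarz inequality.
Neither the D\"oblin condition nor the lower bound on the width of the
tube is needed. The same computation gives the limit law of the
crossing time.
\\[.3cm]\textbf{Keywords:} cosine law, stochastic billiard, Fick's law,
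effective conductance, Doob transform
\\[.3cm]\textbf{AMS subject classifications:} 60K37. Secondary: 60J25, 82C70
\end{abstract}

\section{Introduction}

A rarefied gas in a pore has two natural diffusion coefficients.
Following one molecule in equilibrium, one measures the
\emph{self-diffusion} coefficient~$\Ds$. Feeding the pore from one side
and dividing the steady current by the density gradient, one measures
the \emph{transport} coefficient~$\Dt$. In the Knudsen regime the
molecules collide only with the wall, and the two numbers should agree
however rough the wall is.

Comets, Popov, Sch\"utz and Vachkovskaia made this rigorous. They
constructed the stochastic billiard with cosine reflections
in~\cite{CPSV1}, and proved a quenched invariance principle for it in a
class of random tubes in~\cite{CPSV2}. In~\cite{CPSV3} they showed that
the invariance principle, together with a geometric hypothesis called
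Condition~T, implies $\Dt=\Ds$. (The preliminary version~\cite{CPSV0}
states the result without Condition~T. We take~\cite{CPSV3} as the
reference, and we know of no later proof.) Related results have since
been obtained for other models: the linear profile in a periodic
Lorentz tube~\cite{DN}, Fick's law for the low density Lorentz
gas~\cite{BNPP}, and the limiting conductivity of random resistor
networks, by two-scale convergence~\cite{F}.

The difficulty lies in the upper bound on the current. A particle
injected into a tube of length~$H$ crosses it with probability of
order~$1/H$, and weak convergence says nothing about so rare an event.
One has to rule out that part of the current is carried by particles
which cross in a time much shorter than~$H^2$. In~\cite{CPSV3} this is
done by showing that a crossing particle is unlikely to enter the
middle of the tube at a point where the invariance principle sets in
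slowly. That argument fills Section~3 of~\cite{CPSV3}. It uses upper
and lower capacity bounds, a coupling based on a D\"oblin condition,
and a pointwise gambler's ruin estimate.

We replace all of this by one inequality. Let~$A_\kappa$ be the current
when a crossing of duration~$T$ is counted with weight~$e^{-\kappa T}$,
so that~$A_0$ is the true current. The difference $A_0-A_\kappa$ is
exactly an integral over the bulk of the tube. The remainder~$A_\kappa$
is the effective conductance of a network in which each flight is
weighted, at both of its ends, by the Laplace transform of the exit
time. A linear test function therefore bounds it by a second bulk
integral. In such integrals a small proportion of bad starting points
does no harm, and the ergodic theorem is all that is needed.

Several ingredients are borrowed. The explicit steady state, the use of
the ergodic theorem to discard bad starting points, and the linear test
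function (for $\kappa=0$) are in~\cite{CPSV3}, and our formula for
$A_0-A_\kappa$ is a discounted version of the way Little's theorem is
used there. Obtaining the steady state from the mapping theorem for
Poisson processes is standard, see e.g.~\cite{DN}. So is removing a
killing term from a network by a Doob transform, see~\cite{BCE} and
Section~2.3 of~\cite{R}. What we add is the use of this transform to
bound the fast crossings. No result of~\cite{CPSV3} is assumed.

Section~\ref{s_results} describes the model and states the results.
The bound on~$A_\kappa$ is proved in Section~\ref{s_prelim}, and the
steady state is computed in Section~\ref{s_steady}. In
Section~\ref{s_proofs} we let $H\to\infty$.

\section{Notations and main results}
\label{s_results}

\subsection{The random tube and the billiard}

Let $d\geq2$, let~$\e$ be the first coordinate vector of~$\R^d$, and
let~$\Xi$ be a ball of radius~$M$ in~$\R^{d-1}$. The random tube is an
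open connected set $\omega\subset\R\times\Xi$ whose sections
$\omega_\alpha=\{u:(\alpha,u)\in\omega\}$, $\alpha\in\R$, form a
stationary ergodic process. Its law is~$\IP$, with
expectation~$\langle\cdot\rangle$. We write~$|\cdot|$ for Lebesgue or
spherical measure and~$\nu$ for $(d-1)$-dimensional Hausdorff measure.
The boundary~$\partial\omega$ is Lipschitz, so~$\nu$ is locally finite
on it. It is continuously differentiable on a set~$\RR$ of full
$\nu$-measure, where it has the inner normal~$\nn(x)$.

The billiard $(X_t,V_t)\in\bar\omega\times\Sph$ moves in a straight
line at unit speed. On hitting the boundary at~$x$ it takes a new
direction, independently of the past, with density
\begin{equation}
\label{cosine}
 \gamma_d\,(v\cdot\nn(x))^+,\qquad
 \gamma_d^{-1}=\int_{\Sph}(v\cdot\e)^+\,dv;
\end{equation}
see~\cite{CPSV1} for the construction. We write $\Po^{z,v}$ for its law
when started from~$(z,v)$, and~$\Po^x$ when started from $x\in\RR$ with
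a direction drawn from~\eqref{cosine}.

\begin{df}
The quenched invariance principle holds with constant $\hs>0$ if the
following is true for $\IP$-a.e.~$\omega$. For every $(z,v)$ whose
first collision is in~$\RR$, the process
$(H^{-1}X_{H^2t}\cdot\e)_{t\geq0}$ converges in law under~$\Po^{z,v}$
to~$\hs B$ as $H\to\infty$, where~$B$ is a standard Brownian motion.
In this case $\Ds:=\hs^2/2$.
\end{df}

As in~\cite{CPSV3}, this is a hypothesis of the theorems, and we assume
it throughout. It applies to Lebesgue-a.e.\ $(z,v)$. It also implies
that $X_t\cdot\e$ is a.s.\ unbounded, under these laws and under~$\Po^x$
for $x\in\RR$.

Of Condition~T in~\cite{CPSV3} we keep only part~(iii), which is void
for $d\geq3$.

\medskip\noindent
\textbf{Condition L.} If $d=2$, then $\IP$-a.s.\ there is $L<\infty$
such that $|(y-x)\cdot\e|\leq L$ whenever $x,y\in\RR$ and the open
segment $(x,y)$ lies in~$\omega$.

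\subsection{The open tube and the transport diffusion coefficient}

Let $\DD=\{z\in\omega:0<z\cdot\e<H\}$, with ends
$D_\ell=\{0\}\times\omega_0$ and $D_r=\{H\}\times\omega_H$. Put
\[
 c=(\gamma_d|\Sph|)^{-1},\qquad \Lambda=c\,|\omega_0|,
\]
and fix $\lambda>0$. Particles are injected at the times of a Poisson
process of rate~$\lambda\Lambda$. Each starts at a uniform point
of~$D_\ell$, with a direction drawn from~\eqref{cosine} for $\nn=\e$.
They move independently and disappear on reaching $D_\ell\cup D_r$.

In the steady state, let $\M(a,b)$ be the mean number of particles with
first coordinate in~$[a,b]$. Let~$J_H^\omega$ be the mean number of
particles absorbed at~$D_r$ per unit time.

\begin{theo}
\label{t_profile}
Assume the quenched invariance principle. Then, $\IP$-a.s., for all
$0\leq a<b\leq1$,
\[
 \lim_{H\to\infty}\frac{\M(aH,bH)}{H}=\lambda\area\int_a^b(1-t)\,dt .
\]
In particular, for every $m\geq1$,
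\[
 \lim_{H\to\infty}\max_{1\leq j\leq m}
 \bigg|\frac{\M\big(\frac{(m-j)H}{m},\frac{(m-j+1)H}{m}\big)}{H/m}
 -\frac{\lambda(j-1/2)}{m}\area\bigg|=0 .
\]
\end{theo}

\begin{theo}
\label{t_current}
Assume the quenched invariance principle and Condition~L. Then,
$\IP$-a.s.,
\[
 \lim_{H\to\infty}HJ_H^\omega=\tfrac12\lambda\hs^2\area .
\]
\end{theo}

These statements contain Theorems~2.6 and~2.7 of~\cite{CPSV3}. By the
first, the rescaled density gradient is $\vartheta=\lambda\area$. The
second then gives
\[
 \Dt:=\vartheta^{-1}\lim_{H\to\infty}HJ_H^\omega=\Ds .
\]

\subsection{The crossing time}

Write $\Po$ and~$\Eo$, without superscripts, for the law and
expectation of one injected particle. Define the lifetime and the
crossing event by
\[
 T=\inf\{t\geq0:X_t\cdot\e\notin[0,H]\},\qquad \CC=\{X_T\cdot\e=H\}.
\]

\begin{cor}
\label{c_time}
Under the assumptions of Theorem~\ref{t_current}, $\IP$-a.s., as
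$H\to\infty$,
\begin{equation}
\label{means}
 H\Po[\CC]\to\frac{\hs^2\area}{2\Lambda},\qquad
 \frac{\Eo T}{H}\to\frac{\area}{2\Lambda},\qquad
 \frac{\Eo[T\mid\CC]}{H^2}\to\frac1{3\hs^2},
\end{equation}
and, for all $\theta>0$,
\begin{equation}
\label{bessel}
 \Eo\Big[\exp\Big(-\frac{\hs^2\theta^2T}{2H^2}\Big)\,\Big|\,\CC\Big]
 \to\frac{\theta}{\sinh\theta}.
\end{equation}
\end{cor}

The limits~\eqref{means} correspond to the quenched parts of
Theorems~2.9 and~2.10 of~\cite{CPSV3}, where the particle is injected
only into the part of~$D_\ell$ connected to~$D_r$. We do not discuss
the annealed versions. By~\eqref{bessel}, the law of $\hs^2T/H^2$
given~$\CC$ converges to that of the time at which a three-dimensional
Bessel process started from~$0$ hits~$1$. For random walks among random
conductances, a limit theorem of this kind is proved in~\cite{GP}.

\section{Preliminary facts: chords and an estimate on fast crossings}
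\label{s_prelim}

In this section and the next, $\omega$ and~$H$ are fixed. We equip the
phase space $\Gamma_H=\DD\times\Sph$ with the measure
$d\mu=|\Sph|^{-1}dz\,dv$.

A \emph{chord} is an oriented open segment $(x,y)\subset\DD$ with
endpoints on~$\partial\DD$. Let~$F$ be the wall of~$\DD$, that is, the
set of $x\in\RR$ from which all directions with $v\cdot\nn(x)>0$ lead
into~$\DD$. Up to a $\nu$-null set, the endpoints of chords lie in
$\Sigma=F\cup D_\ell\cup D_r$. Set $\nn=\e$ on~$D_\ell$ and $\nn=-\e$
on~$D_r$. A flight leaving $x\in\Sigma$ with the law~\eqref{cosine}
ends at a point $y\in\Sigma$ whose density with respect to~$\nu$ is
\[
 K(x,y)=\gamma_d\,
 \frac{\big((y-x)\cdot\nn(x)\big)\big((x-y)\cdot\nn(y)\big)}{\|y-x\|^{d+1}}
\]
if $(x,y)$ is a chord, and~$0$ otherwise. Note that~$K$ is symmetric.

For a function $\psi\geq0$ on~$\Gamma_H$, denote its integral along a
chord by
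\[
 I_\psi(x,y)=\int_0^{\|y-x\|}\psi(x+tv,v)\,dt,\qquad
 v=\frac{y-x}{\|y-x\|}.
\]
For fixed~$v$, the chords of direction~$v$ partition~$\DD$, and the map
$(x,t)\mapsto x+tv$ has Jacobian $v\cdot\nn(x)$. Integrating over~$v$
and using~\eqref{cosine}, we obtain the classical formula of Santal\'o:
\begin{equation}
\label{santalo}
 \int_{\Gamma_H}\psi\,d\mu
 =c\iint_{\Sigma^2}K(x,y)I_\psi(x,y)\,d\nu(x)\,d\nu(y).
\end{equation}

Under Condition~L there is an \emph{integrable} function~$\beta$
on~$\Sph$, not depending on~$H$, such that almost every chord satisfies
\begin{equation}
\label{beta}
 |(y-x)\cdot\e|\leq\beta(v).
\end{equation}
For $d=2$ take $\beta=L$, since almost every chord extends to a segment
in~$\omega$ with both endpoints in~$\RR$. For $d\geq3$ take
$\beta(v)=2M/\sin\alpha$, where~$\alpha$ is the angle between~$v$
and~$\e$. This is integrable because~$\alpha$ has density proportional
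to $\sin^{d-2}\alpha$.

For $\kappa\geq0$ define the discounted exit probabilities
\[
 f_\kappa(z,v)=\Eo^{z,v}[e^{-\kappa T};\CC],\qquad
 g_\kappa(z,v)=\Eo^{z,v}[e^{-\kappa T};\CC^c].
\]
For $x\in F$ define $f_\kappa(x)$ and $g_\kappa(x)$ in the same way
with~$\Eo^x$. Let $(f_\kappa,g_\kappa)$ equal $(0,1)$ on~$D_\ell$ and
$(1,0)$ on~$D_r$. Since $T<\infty$ a.s., $f_\kappa+g_\kappa$ takes
values in~$(0,1]$. Finally, let
\[
 A_\kappa=\Lambda\,\Eo[e^{-\kappa T};\CC].
\]
The following estimate is the key step.

\begin{lmm}
\label{l_fast}
Under Condition~L, for every $\kappa\geq0$,
\[
 A_\kappa\leq\frac1{2H^2}\int_{\Gamma_H}(f_\kappa+g_\kappa)\,\beta\,d\mu .
\]
\end{lmm}

\noindent\textit{Proof.}
Write $f=f_\kappa$, $g=g_\kappa$, $w=f+g$, and
$k(x,y)=cK(x,y)e^{-\kappa\|y-x\|}$. Then
$d\pi=k(x,y)\,d\nu(x)\,d\nu(y)$ is a finite symmetric measure
on~$\Sigma^2$. Conditioning on the first flight gives, for $x\in F$,
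\[
 \int_\Sigma k(x,y)f(y)\,d\nu(y)=cf(x),\qquad
 \int_\Sigma k(x,y)g(y)\,d\nu(y)=cg(x),
\]
and also $A_\kappa=\int_{D_\ell\times\Sigma}f(y)\,d\pi$. Consider the
antisymmetric function
\[
 W(x,y)=g(x)f(y)-f(x)g(y).
\]
For $x\in F$ we have $\int k(x,y)W(x,y)\,d\nu(y)=0$, and for
$x\in D_\ell$ we have $W(x,y)=f(y)$. Hence, for every bounded~$\phi$
on~$\Sigma$ equal to~$0$ on~$D_\ell$ and to~$1$ on~$D_r$,
\begin{equation}
\label{flow}
 \int W(x,y)\big(\phi(y)-\phi(x)\big)\,d\pi
 =2\int W(x,y)\big(1-\phi(x)\big)\,d\pi=2A_\kappa .
\end{equation}
Take first $\phi=f/w$, for which $\phi(y)-\phi(x)=W(x,y)/(w(x)w(y))$,
and then $\phi(x)=x\cdot\e/H$. We get
\[
 \int\frac{W(x,y)^2}{w(x)w(y)}\,d\pi=2A_\kappa,\qquad
 \int W(x,y)\,\big((y-x)\cdot\e\big)\,d\pi=2HA_\kappa .
\]
By the Cauchy--Schwarz inequality, it follows that
\begin{equation}
\label{dirichlet}
 2H^2A_\kappa\leq\int w(x)w(y)\big((y-x)\cdot\e\big)^2\,d\pi .
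\end{equation}
Now $w(x)\leq1$, and $((y-x)\cdot\e)^2\leq\|y-x\|\,\beta(v)$
by~\eqref{beta}. Moreover, at each point~$z$ of the chord,
$w(z,v)=e^{-\kappa\|y-z\|}w(y)\geq e^{-\kappa\|y-x\|}w(y)$. Thus
\[
 e^{-\kappa\|y-x\|}w(x)w(y)\big((y-x)\cdot\e\big)^2\leq I_{w\beta}(x,y),
\]
and the lemma follows from~\eqref{dirichlet} and~\eqref{santalo}.
\qed

In electrical terms, $A_\kappa$ is the effective conductance
between~$D_\ell$ and~$D_r$ for the conductances $w(x)k(x,y)w(y)$. The
voltage is~$f/w$, and~\eqref{dirichlet} is Dirichlet's principle.

\section{On the steady state}
\label{s_steady}

Let $\rho(z,v)=g_0(z,-v)$ be the probability of leaving on the left
after reversal of the velocity.

\begin{lmm}
\label{l_occupation}
For every measurable $\psi\geq0$ on~$\Gamma_H$,
\[
 \Lambda\,\Eo\int_0^T\psi(X_t,V_t)\,dt=\int_{\Gamma_H}\rho\,\psi\,d\mu .
\]
\end{lmm}

\noindent\textit{Proof.}
Consider the starting points of the flights made by an injected
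particle before time~$T$. Their mean counting measure, multiplied
by~$|\omega_0|$, has a density with respect to~$\nu$. This density
is~$1$ on~$D_\ell$ and~$0$ on~$D_r$, and at $x\in F$ it is
\[
 \sum_{n\geq1}\int_{D_\ell\times F^{n-1}}
 K(x_0,x_1)\cdots K(x_{n-1},x)\,d\nu(x_0)\cdots d\nu(x_{n-1}).
\]
Since~$K$ is symmetric, each product can be read backwards, and the sum
is the probability that a particle started from~$x$ leaves
through~$D_\ell$. So the density equals~$g_0$ on all of~$\Sigma$, and
the left-hand side in the lemma is
\[
 c\iint_{\Sigma^2}g_0(x)K(x,y)I_\psi(x,y)\,d\nu(x)\,d\nu(y).
\]
Along the chord from~$x$ to~$y$ we have $\rho=g_0(x)$. Therefore
$g_0(x)I_\psi(x,y)=I_{\rho\psi}(x,y)$, and~\eqref{santalo} completes
the proof.
\qed

Run the injection from time~$-\infty$. By the mapping theorem for
Poisson processes and Lemma~\ref{l_occupation}, the configuration at
any time is a Poisson process on~$\Gamma_H$ with the finite intensity
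measure $\lambda\rho\,d\mu$. This is the only steady state: two copies
of the gas with the same injections coincide once their initial
particles have left. The particles that will cross are injected at rate
$\lambda\Lambda\Po[\CC]$, and i.i.d.\ finite delays do not change the
rate of a Poisson stream. Hence
\begin{equation}
\label{MJ}
 \M(a,b)=\lambda\int_{\Gamma_H\cap\{a\leq z\cdot\e\leq b\}}\rho\,d\mu,
 \qquad J_H^\omega=\lambda A_0 .
\end{equation}
Next, write $1-e^{-\kappa T}=\kappa\int_0^Te^{-\kappa(T-t)}\,dt$. The
Markov property at time~$t$ and Lemma~\ref{l_occupation} give
\begin{equation}
\label{slow}
 A_0-A_\kappa=\kappa\Lambda\,\Eo\int_0^Tf_\kappa(X_t,V_t)\,dt
 =\kappa\int_{\Gamma_H}\rho f_\kappa\,d\mu .
\end{equation}

\section{Proofs of the main results}
\label{s_proofs}

\subsection{Proof of Theorems~\ref{t_profile} and~\ref{t_current}}

By the ergodic theorem, $H^{-1}\int_0^H|\omega_\alpha|\,d\alpha\to\area$.
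Approximating by step functions, we deduce that $\IP$-a.s., for every
Riemann integrable~$\chi$ on~$[0,1]$,
\begin{equation}
\label{ergodic}
 \frac1H\int_{\Gamma_H}\chi\Big(\frac{z\cdot\e}{H}\Big)\,d\mu
 \to\area\int_0^1\chi(a)\,da .
\end{equation}
From now on, for $\theta\geq0$ we put
\[
 \kappa=\frac{\hs^2\theta^2}{2H^2},\qquad
 s_\theta(a)=\frac{\sinh\theta a}{\sinh\theta}\quad(\theta>0),\qquad
 s_0(a)=a .
\]

\begin{lmm}
\label{l_average}
For each $\theta\geq0$, $\IP$-a.s.,
\[
 \lim_{H\to\infty}\frac1H\int_{\Gamma_H}
 \Big|f_\kappa(z,v)-s_\theta\Big(\frac{z\cdot\e}{H}\Big)\Big|\,d\mu=0 .
\]
The same holds for~$g_\kappa$ with $s_\theta(1-z\cdot\e/H)$, and
for~$\rho$ with $1-z\cdot\e/H$.
\end{lmm}

\noindent\textit{Proof.}
Let $(z,v)\in\omega\times\Sph$ and $a\in(0,1)$. Let~$\tau$ be the exit
time of $(X_t-z)\cdot\e$ from $[-aH,(1-a)H]$, and set
\[
 \Phi_H^{z,v}(a)=\Eo^{z,v}[e^{-\kappa\tau};\text{ the exit is on the right}].
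\]
Thus $f_\kappa(z,v)=\Phi_H^{z,v}(z\cdot\e/H)$ on~$\Gamma_H$. For
fixed~$a$, we are averaging a bounded functional of the rescaled path
which is continuous at almost every Brownian path. Its mean for~$\hs B$
is~$s_\theta(a)$, by optional stopping of the martingale
$e^{-\hs^2\theta^2t/2}\sinh(\theta(a+\hs B_t))$. So the invariance
principle gives $\Phi_H^{z,v}\to s_\theta$ pointwise, for a.e.\ $(z,v)$.
Each $\Phi_H^{z,v}$ is nondecreasing with values in~$[0,1]$,
and~$s_\theta$ increases continuously from~$0$ to~$1$. The convergence
is therefore uniform in~$a$, that is,
\[
 \delta_R(z,v):=\sup_{H\geq R}\,\sup_{0<a<1}
 |\Phi_H^{z,v}(a)-s_\theta(a)|\to0\qquad\text{as }R\to\infty .
\]
(By right-continuity in $(aH,(1-a)H)$, the supremum may be taken over
rational values of this pair, so~$\delta_R$ is measurable.) The
function~$\delta_R$ is at most~$1$, and it is unchanged when~$\omega$
and~$z$ are translated together along the axis. By the ergodic theorem,
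for each integer~$R$ the upper limit of the quantity in the lemma is
a.s.\ at most
\[
 \lim_{H\to\infty}\frac1H\int_{\Gamma_H}\delta_R\,d\mu
 =\Big\langle\int_{\Gamma_1}\delta_R\,d\mu\Big\rangle .
\]
This tends to~$0$ as $R\to\infty$, by dominated convergence.
For~$g_\kappa$, exchange left and right. For~$\rho$, take $\theta=0$
and use the invariance of~$\mu$ under $v\mapsto-v$.
\qed

\noindent\textit{Proof of Theorem~\ref{t_profile}.}
By Lemma~\ref{l_average}, replacing~$\rho$ by $1-z\cdot\e/H$
in~\eqref{MJ} changes $\M(aH,bH)$ by~$o(H)$. Now apply~\eqref{ergodic}.
\qed

\noindent\textit{Proof of Theorem~\ref{t_current}.}
Fix $\theta>0$. Since $0\leq\rho,f_\kappa\leq1$, we obtain
from~\eqref{slow}, Lemma~\ref{l_average} and~\eqref{ergodic} that,
$\IP$-a.s.,
\begin{align}
 \lim_{H\to\infty}H(A_0-A_\kappa)
 &=\frac{\hs^2\theta^2}{2}\area\int_0^1(1-a)s_\theta(a)\,da\nonumber\\
 &=\frac{\hs^2}{2}\area\Big(1-\frac{\theta}{\sinh\theta}\Big).
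\label{main_term}
\end{align}
In the same way,
\[
 \lim_{H\to\infty}\frac1H\int_{\Gamma_H}(f_\kappa+g_\kappa)\,d\mu
 =2\area\int_0^1s_\theta(a)\,da\leq\frac{2\area}{\theta}.
\]
Use Lemma~\ref{l_fast} together with
$(f_\kappa+g_\kappa)\beta\leq
\sqrt\theta\,(f_\kappa+g_\kappa)+(\beta-\sqrt\theta)^+$. This gives
\begin{equation}
\label{remainder}
 \limsup_{H\to\infty}HA_\kappa\leq\area\bigg(\frac1{\sqrt\theta}
 +\frac1{2|\Sph|}\int_{\Sph}\big(\beta(v)-\sqrt\theta\big)^+\,dv\bigg).
\end{equation}
Let $\theta\to\infty$ along the integers. The right-hand side
of~\eqref{remainder} tends to~$0$ because~$\beta$ is integrable, and
that of~\eqref{main_term} tends to $\frac12\hs^2\area$. As
$A_\kappa\geq0$ and~$A_0$ does not depend on~$\theta$, we conclude that
$HA_0\to\frac12\hs^2\area$. By~\eqref{MJ}, this proves the theorem.
\qed

\subsection{Proof of Corollary~\ref{c_time}}

Since $A_0=\Lambda\Po[\CC]$, the first limit in~\eqref{means} is
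Theorem~\ref{t_current}. Lemma~\ref{l_occupation} with $\psi=1$ and
with $\psi=f_0$ gives
\[
 \Lambda\,\Eo T=\int_{\Gamma_H}\rho\,d\mu,\qquad
 \Lambda\,\Eo[T;\CC]=\int_{\Gamma_H}\rho f_0\,d\mu .
\]
By Lemma~\ref{l_average} and~\eqref{ergodic}, these integrals are
asymptotic to $H\area/2$ and $H\area/6$, which yields the other two
limits. Finally, the left-hand side of~\eqref{bessel} equals
$A_\kappa/A_0$. By~\eqref{main_term} and Theorem~\ref{t_current}, it
a.s.\ tends to $\theta/\sinh\theta$ for all rational $\theta>0$, and
then for all $\theta>0$ by monotonicity.
\qed

\begin{thebibliography}{99}

\bibitem{BNPP} G.~Basile, A.~Nota, F.~Pezzotti, M.~Pulvirenti (2014)
Derivation of the Fick's law for the Lorentz model in a low density
regime. arXiv:1404.4186.

\bibitem{BCE} E.~Bendito, \'A.~Carmona, A.M.~Encinas (2005)
Potential theory for Schr\"odinger operators on finite networks.
\textit{Rev. Mat. Iberoamericana} \textbf{21}, 771--818.

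\bibitem{CPSV0} F.~Comets, S.~Popov, G.M.~Sch\"utz, M.~Vachkovskaia (2008)
Transport diffusion coefficient for a Knudsen gas in a random tube.
arXiv:0812.1659.

\bibitem{CPSV1} F.~Comets, S.~Popov, G.M.~Sch\"utz, M.~Vachkovskaia (2009)
Billiards in a general domain with random reflections.
\textit{Arch. Ration. Mech. Anal.} \textbf{191}, 497--537.

\bibitem{CPSV2} F.~Comets, S.~Popov, G.M.~Sch\"utz, M.~Vachkovskaia (2010)
Quenched invariance principle for the Knudsen stochastic billiard in a
random tube. \textit{Ann. Probab.} \textbf{38}, 1019--1061.

\bibitem{CPSV3} F.~Comets, S.~Popov, G.M.~Sch\"utz, M.~Vachkovskaia (2010)
Knudsen gas in a finite random tube: transport diffusion and first
passage properties. arXiv:1004.1206.

\bibitem{DN} D.~Dolgopyat, P.~N\'andori (2014)
Non equilibrium density profiles in Lorentz tubes with thermostated
boundaries. arXiv:1405.2304.

\bibitem{F} A.~Faggionato (2021)
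Scaling limit of the directional conductivity of random resistor
networks on simple point processes. arXiv:2108.11258.

\bibitem{GP} C.~Gallesco, S.~Popov (2012)
Random walks with unbounded jumps among random conductances II:
Conditional quenched CLT. arXiv:1210.0591.

\bibitem{R} L.~Rey (2024)
The Doob transform and the tree behind the forest, with application to
near-critical dimers. arXiv:2401.13599.

\end{thebibliography}

\end{document}
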